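\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathcal T}
\def\D{\mathcal D}
\def\B{\mathcal B}
\def\Row{\mathrm{Row}}
\def\Col{\mathrm{Col}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{On tilings whose tiles all have $n$-fold symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The five-fold tiling problem asks for a tiling by finitely many shapes, each of which has five-fold rotational symmetry. We show that for every $n$ the plane is tiled by translates of finitely many connected polygonal sets with $n$-fold symmetry. In every dimension $d\geq3$ we obtain such a tiling by polyhedra homeomorphic to a ball. The proof starts from cut-and-project sets of cyclotomic integers, produces a tiling with signs, and then removes the negative tiles. Our planar tiles may have holes and cut points; the problem for topological discs remains open.
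\end{abstract}
\maketitle

\section{Introduction}

A periodic tiling of the plane admits rotations of order $1,2,3,4$ and $6$ only. Non-periodic tilings escape this restriction, and it is natural to ask whether a forbidden symmetry can be carried by every single tile. Kepler's best known attempt~\cite{Kepler} combines pentagons, pentagrams and decagons, but also needs fused pairs of decagons. Penrose's first aperiodic set~\cite{Penrose} contains pentagons and pentagrams, but also a rhombus and a boat. Danzer, Gr\"unbaum and Shephard~\cite{DGS} posed the question explicitly in 1982: can all tiles of a tiling have five-fold symmetry? Examples exist if the tiles may be arbitrarily large. The question for a finite set of shapes is known as the five-fold tiling problem; see Kaplan's account~\cite{Kaplan}. To our knowledge, no finite set was known in the plane or in space, even with disconnected tiles.

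A \emph{polygonal set} is a finite union of non-degenerate closed triangles, and a \emph{polyhedron} in $\R^d$ is a finite union of $d$-simplices. A \emph{tiling} is a locally finite covering by such sets with disjoint interiors. We consider the following properties of a tiling of $\R^d$.
\begin{enumerate}[(i)]
\item Symmetry: each tile is invariant under a rotation by $2\pi/n$ about an affine subspace of codimension two.
\item Finiteness: up to translation there are only finitely many tiles.
\item Connectedness: each tile is connected.
\item Ball property: each tile is homeomorphic to a closed ball.
\end{enumerate}
We prove that, for every $n$,
\begin{itemize}
\item the plane has a tiling with properties (i), (ii), (iii) (Theorem~\ref{thm:plane});
\item $\R^d$, $d\geq3$, has a tiling with properties (i), (ii), (iii), (iv) (Theorem~\ref{thm:space}).
\end{itemize}
This solves the five-fold tiling problem for connected tiles in the plane, and for topological balls in all higher dimensions. The classical convention~\cite{GS} requires planar tiles to be topological discs, and we do not settle that version. Our planar tiles are held together at isolated points, as in the connected form of the Socolar--Taylor tile~\cite{ST}.

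Section~\ref{sec:alg} contains two lemmas on symmetric functions. In Section~\ref{sec:signed} we construct a signed tiling, in the sense of~\cite{CL}, whose negative part is sparse. The starting point is the division of an acceptance window according to the shapes of Voronoi cells, as in~\cite{MPZ} and \cite[Section~7]{HMV}. The passage to integer coefficients uses bounded flows in the spirit of Block and Weinberger~\cite{BW}. Sparseness comes from an almost invariant packing, an idea that goes back to Ornstein and Weiss~\cite{OW}. In Section~\ref{sec:abs} we remove the negative tiles by a geometric adaptation of Keevash's splitting and elimination of signed designs~\cite{K1,K2}. Sections~\ref{sec:plane} and~\ref{sec:space} deal with the topology of the tiles.

\section{Cyclotomic integers and symmetric functions}\label{sec:alg}

For $n\in\{1,2,3,4,6\}$ squares, hexagons and prisms over them suffice, so we fix any other $n$. Put $\zeta=\exp(2\pi\mathrm i/n)$, $\Lambda=\Z[\zeta]$ and $s=\phi(n)/2\geq2$. Let $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_s$ represent the pairs of complex conjugate embeddings of $\mathbb Q(\zeta)$, and write
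\[
\lambda^*=(\sigma_2\lambda,\dots,\sigma_s\lambda)\in H=\C^{s-1},\qquad
\Lambda_K=\{\lambda\in\Lambda:|\lambda^*|\leq K\},
\]
with the maximum norm on $H$. The pairs $(\lambda,\lambda^*)$ form a lattice in $\C\times H$ whose projections to both factors are dense. For $K>0$ the cut-and-project set $\Lambda_K$ is relatively dense and has finitely many points in each disc. The same holds, with a uniform covering radius, if the window is translated; see~\cite{Moody}.

Let $t^\lambda$ be the translation by $\lambda$, let $\rho$ be multiplication by $\zeta$, and put
\[
\rho_c=t^c\rho\, t^{-c},\qquad N=\sum_{j=0}^{n-1}\rho^j,\qquad N_c=t^cNt^{-c}.
\]
The group $\Gamma$ generated by $\rho$ and the $t^\lambda$, $\lambda\in\Lambda$, acts on $\C$. It acts on $H$ by $t^\lambda y=y+\lambda^*$ and $\rho y=\zeta^*y$, and hence on functions on either space. A set or function invariant under $\rho_c$ is called \emph{symmetric} with \emph{centre} $c$. We write $c_T$ for the centre of a symmetric polygonal set $T$, and $\rho_T$ for $\rho_{c_T}$. We identify polygonal sets with their indicator functions and ignore null sets in identities. Boolean operations on polygonal sets are followed by taking the closure of the interior. Discs are denoted by $B(z,r)$.

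A family of polygonal sets is \emph{tame} if its members are $\lambda_k+A_k$, where the $A_k$ come from a finite list, the $\lambda_k$ lie in one $\Lambda_K$, and each $\lambda\in\Lambda$ occurs boundedly often. Since $\Lambda_K-\Lambda_K\subset\Lambda_{2K}$, a tame family has \emph{finite local complexity}: it is locally finite and has, up to translation, finitely many patches of any given radius. For the same reason tameness survives finite unions of families, Boolean operations on members at bounded distance, and rotations of members about points of some $\Lambda_K$ at bounded distance, provided each member is used boundedly often.

Let $\Z[\Lambda]$ be the group ring spanned by the $t^\lambda$, and let $I$ be its ideal generated by the $t^\mu-1$ with $\mu\in n\Lambda$. The ring $\Z[\Lambda]/I^{n-1}$ is finitely generated as an abelian group. The next lemma is a form of the classical argument for the independence of automorphisms; compare~\cite{CHR}.

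\begin{lem}\label{l:ideal}
In the group ring $\Z[\Gamma]$, every element of $I^{n-1}$ is an integer combination of elements $t^aNt^b$ with $a,b\in\Lambda$.
\end{lem}

\begin{proof}
Take $\mu_1,\dots,\mu_{n-1}\in\Lambda$. Put $Z_0=N$ and $Z_j=t^{\zeta^j\mu_j}Z_{j-1}-Z_{j-1}t^{\mu_j}$. The $j$-th step multiplies the coefficient of $\rho^i$ by $t^{\zeta^j\mu_j}-t^{\zeta^i\mu_j}$, and so kills the coefficient of $\rho^j$. Therefore $Z_{n-1}$ is a translation times $\prod_{j=1}^{n-1}(t^{(\zeta^j-1)\mu_j}-1)$. As $n=\prod_{j=1}^{n-1}(1-\zeta^j)$, each $(\zeta^j-1)\mu_j$ can be any element of $n\Lambda$. These products therefore generate $I^{n-1}$.
\end{proof}

\begin{lem}\label{l:smooth}
Every $w\in\mathcal E:=C_c^\infty(H)$ is a finite sum of functions $t^\mu u$, where $\mu\in\Lambda$ and $u\in\mathcal E$ is $\rho$-invariant.
\end{lem}

\begin{proof}
We first show that every $f\in\mathcal E$ with $\int f=0$ lies in $I\mathcal E$. Choose a $\Z$-basis $\mu_1,\dots,\mu_{2s}$ of $n\Lambda$ such that $\mu_1^*,\dots,\mu_{2s-2}^*$ generate a lattice $L$ in $H$. Choose $\chi\in\mathcal E$ whose $L$-translates sum to $1$, and let $F$ be the $L$-periodization of $f$. Writing $f=\sum_{\ell\in L}f\cdot\chi(\cdot-\ell)$ and translating each of the finitely many non-zero terms back, we see that $f\equiv\chi F$ modulo $I\mathcal E$. In particular, a function with periodization zero lies in $I\mathcal E$.

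On the torus $H/L$, the operator $t^{\mu_m}-1$ multiplies the Fourier coefficient of index $k\in\Z^{2s-2}$ by $d_m(k)=\exp(-2\pi\mathrm i\,k\cdot\alpha_m)-1$. Here $\alpha_m$ is the coordinate vector of $\mu_m^*$ in the basis of $L$, and its entries are algebraic. For $k\neq0$ some $k\cdot\alpha_m$ is not an integer, because $(n\Lambda)^*$ is dense. Liouville's inequality then gives $\sum_m|d_m(k)|^2\geq a|k|^{-b}$ with constants $a,b>0$. Hence
\[
\widehat F_m(k)=\widehat F(k)\,\overline{d_m(k)}\Big/\sum_l|d_l(k)|^2,\qquad \widehat F_m(0)=0,
\]
defines smooth functions with $F=\sum_m(t^{\mu_m}-1)F_m$. The function $f-\sum_m(t^{\mu_m}-1)(\chi F_m)$ has periodization zero, so $f\in I\mathcal E$.

Now fix a $\rho$-invariant $\psi\in\mathcal E$ with $\int\psi=1$. We have shown that $\mathcal E=\R\psi+I\mathcal E$. Iteration gives $\mathcal E=\R[\Lambda]\psi+I^{n-1}\mathcal E$. By Lemma~\ref{l:ideal}, the last summand consists of sums of translates of functions in $N\mathcal E$.
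\end{proof}

\section{Signed tilings and cut-and-project sets}\label{sec:signed}

We write the constant function $1$ as a combination of symmetric functions, first with real coefficients and then with integer ones.

\begin{prop}\label{p:real}
There are finitely many polygons $A_l$, a number $K$, and bounded real coefficients $a_{l,c}$ such that
\[
1=\sum_l\sum_{c\in\Lambda_K}a_{l,c}\,t^cNA_l .
\]
\end{prop}

\begin{proof}
For $y\in H$ consider the Voronoi tiling of $\{\lambda\in\Lambda:|\lambda^*+y|\leq1\}$. The covering radius is bounded uniformly in $y$. So the cell of $\lambda$ is determined by which points $\lambda+\nu$ are present, for $\nu$ in a fixed finite subset of $\Lambda_2$, and this depends only on $\lambda^*+y$. Thus the window splits into finitely many Borel sets $W_i$ such that the cell is $\lambda+V_i$ when $\lambda^*+y\in W_i$. For every $y$ we have
\[
1=\sum_{i}\sum_{\lambda\in\Lambda}\mathbf 1_{W_i}(\lambda^*+y)\,t^\lambda V_i .
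\]
Integrating in $y$ against $\psi$ gives $1=\sum_{i,\lambda}w_i(\lambda^*)\,t^\lambda V_i$ with $w_i\in\mathcal E$. By Lemma~\ref{l:smooth} this can be rewritten as
\[
1=\sum_l\sum_{\nu\in\Lambda}u_l(\nu^*)\,t^\nu A_l ,
\]
with finitely many $\rho$-invariant $u_l\in\mathcal E$, each $A_l$ being a $\Lambda$-translate of some $V_i$. Apply $\rho^j$ and substitute $c=\zeta^j\nu$. Since $u_l(c^*)=u_l(\nu^*)$, we get $1=\sum_{l,c}u_l(c^*)\,t^c\rho^jA_l$. It remains to average over $j$.
\end{proof}

\begin{prop}\label{p:integer}
There is a tame family of symmetric polygonal sets $S_k$, with centres in some $\Lambda_K$, and there are signs $\varepsilon_k=\pm1$, such that $1=\sum_k\varepsilon_kS_k$.
\end{prop}

\begin{proof}
The polygons $t^c\rho^jA_l$, $c\in\Lambda_K$, of Proposition~\ref{p:real} form a tame covering of the plane. The atoms $\alpha$ of the Boolean algebra they generate form a tame tiling. Let $M$ be the $\Z[\Gamma]$-module of functions generated by the atoms. It is finitely generated over $\Z[\Lambda]$. Put
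\[
Q=M\Big/\sum_{c\in\Lambda}t^cNM .
\]
By Lemma~\ref{l:ideal}, $I^{n-1}$ annihilates $Q$, so $Q$ is a finitely generated abelian group on which $\Lambda$ acts. Its image $\overline Q$ in $Q_\R=Q\otimes\R$ is a $\Lambda$-invariant lattice.

We use the square grid with vertex set $\Z^2\subset\C$. For each vertex, edge or face $x$ choose $\lambda_x\in\Lambda_1$ at bounded distance from $x$. Call a family $(q_x)$ in $M$, $Q$ or $Q_\R$ \emph{finite} if $t^{-\lambda_x}q_x$ takes finitely many values. Call a family in $Q_\R$ \emph{bounded} if these values are bounded. For $x,x'$ at bounded distance, $\lambda_x-\lambda_{x'}$ takes finitely many values. So both notions are preserved by summing over nearby indices.

Assign each atom to a nearby vertex. Let $g_v\in M$ be the sum of the atoms assigned to $v$, with class $[g_v]\in Q$. A \emph{flow} is an antisymmetric function on oriented edges, and its divergence at $v$ is the sum over the edges leaving $v$. We claim that there is a finite $Q$-valued flow with divergence $[g_v]$.

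\emph{A real flow.} Write $t^cNA_l=\sum_\alpha b_{l,c,\alpha}\,\alpha$. Then $\sum_\alpha b_{l,c,\alpha}[\alpha]=0$ for each $(l,c)$, and $\sum_{l,c}a_{l,c}b_{l,c,\alpha}=1$ for each $\alpha$. Send the amount $a_{l,c}b_{l,c,\alpha}[\alpha]$ along a shortest path from the vertex of $\alpha$ to a vertex near $c$, chosen once for each $c$. By the two identities, the resulting bounded $Q_\R$-valued flow $F$ has divergence $[g_v]$.

\emph{Rounding.} Modulo $\overline Q$, the flow $F$ has divergence zero. Since the grid is planar, there are $p_f\in Q_\R/\overline Q$, indexed by the faces, such that $F_e\equiv p_f-p_{f'}$, where $f,f'$ are the faces to the left and right of $e$. Lift $p_f$ to $\tilde p_f\in t^{\lambda_f}\Omega$, where $\Omega$ is a fixed bounded fundamental domain of $\overline Q$. The flow $F_e-\tilde p_f+\tilde p_{f'}$ has the same divergence as $F$. It is bounded and $\overline Q$-valued, hence finite.

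\emph{Torsion.} Lift this flow to $Q$. Its divergence differs from $[g_v]$ by elements of the finite torsion subgroup of $Q$. We correct this by a torsion-valued flow, constructed recursively along each horizontal line. This proves the claim.

Lift the flow to a finite $M$-valued flow $(f_e)$, and let $m_v=g_v-\sum_{e\text{ leaving }v}f_e$. Then $(m_v)$ is a finite family, $[m_v]=0$ and $\sum_vm_v=1$. Each of the finitely many functions $t^{-\lambda_v}m_v$ is a finite sum of symmetric integer-valued functions with centres in $\Lambda$. Decomposing these into signed level sets gives the result.
\end{proof}

Let $m$ be the largest number of sets $S_k$ containing one point. It is fixed from now on. By an \emph{$R$-square} we mean any axis-parallel square of side $R$.

\begin{prop}\label{p:sparse}
For every $\delta>0$ there are a tame family $\D$ of pairwise disjoint regular $n$-gons and a tame family of symmetric polygonal sets $X_k$, all with centres in some $\Lambda_K$, such that
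\begin{equation}\label{eq:f}
f:=1-\sum_{D\in\D}D=\sum_k\pm X_k .
\end{equation}
Each point lies in at most $2m+1$ of the $X_k$. Moreover, there is a subfamily of $\D$ such that the closure $E$ of the complement of its union contains all $X_k$, and has area at most $4\delta R^2$ in every $R$-square, for all large $R$.
\end{prop}

\begin{proof}
The group $\Gamma$ acts on $\C\times H$ as a crystallographic group. By Vitali's covering theorem, the interior of a fundamental polytope contains finitely many disjoint closed products $D_i\times U_i$ that fill all but a fraction $\delta$ of it. Here $D_i$ is a regular $n$-gon, which we may take with centre in $\Lambda$, and $U_i$ is a ball in $H$. Let $\D$ consist of the polygons $D$ such that some $\Gamma$-image $D\times U$ of these products has $0\in U$. This is a tame family of disjoint polygons.

Call $D$ \emph{robust} if $U$ contains the ball of radius $\eta$ about $0$. If $D$ is robust and $c\in\Lambda_{\eta/2}$, then all $\rho_c^jD$ belong to $\D$, because $\rho_c^{-j}$ moves $0\in H$ by at most $\eta$. The union of the robust polygons is the intersection of $\C\times\{0\}$ with a periodic Jordan measurable set, whose density is at least $1-2\delta$ if $\eta$ is small. The plane $\C\times\{0\}$ is dense modulo the lattice. By Weyl's equidistribution theorem, the robust polygons cover a fraction at least $1-3\delta$ of every large square.

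Choose $\theta\in\Lambda\setminus\{0\}$ with $|\theta^*|$ very small. Then $|\theta|$ is very large, since the norm of $\theta$ is a non-zero integer. Replace each $S_k$ of Proposition~\ref{p:integer} by $\theta S_k$. This preserves that proposition and the number $m$, and it puts all centres in $\Lambda_{\eta/2}$. The polygons of $\D$ that meet some $\partial S_k$ now have density $O(1/|\theta|)$, uniformly in large squares. Call $D$ \emph{good} if it is robust and meets no $\partial S_k$. For a suitable $\theta$, the good polygons cover a fraction at least $1-4\delta$ of every large square. They form the required subfamily.

Let $\D_k$ consist of those $D\in\D$ with $D\subset S_k$ all of whose rotations about the centre of $S_k$ lie in $\D$. The set $S_k^0=S_k\setminus\bigcup\D_k$ is symmetric. With $m_D=\sum_{k:\,D\in\D_k}\varepsilon_k$ we have
\[
f=\sum_k\varepsilon_kS_k^0+\sum_{D\in\D}(m_D-1)D .
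\]
A good $D$ belongs to $\D_k$ whenever it meets $S_k$. Thus $m_D=1$, and the interior of $D$ misses every $S_k^0$. Take for the $X_k$ the non-empty sets $S_k^0$, together with $|m_D-1|\leq m+1$ copies of each $D$.
\end{proof}

\section{Removing the negative tiles}\label{sec:abs}

We call a function $N_cP$, with $P$ a polygonal set, an \emph{orbit}, and the sets $\rho_c^jP$ its \emph{pieces}. All our modifications of~\eqref{eq:f} use one identity between orbits.

\begin{lem}\label{l:exchange}
Let $P$ be a polygonal set and let $p,c,c',u\in\C$. For $i,j\in\Z/n\Z$ put
\begin{align*}
p_{ij}&=p+(\zeta^i-1)(p-c)+(\zeta^j-1)(p-c')+(\zeta^i-1)(\zeta^j-1)u,\\
P_{ij}&=p_{ij}+\zeta^{i+j}(P-p).
\end{align*}
Then the rows $\Row_j=\sum_iP_{ij}$ and the columns $\Col_i=\sum_jP_{ij}$ are orbits, and
\[
\Row_0=N_cP,\qquad\Col_0=N_{c'}P,\qquad\sum_j\Row_j=\sum_i\Col_i .
\]
The rotation that permutes the pieces of a row or column also permutes the corresponding points $p_{ij}$.
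\end{lem}

\begin{proof}
We have $p_{ij}=\zeta^i\big(p-c+(\zeta^j-1)u\big)+e_j$, where $e_j$ does not depend on $i$ and $e_0=c$. So $\rho_{e_j}$ maps $p_{ij}$ to $p_{i+1,j}$ and $P_{ij}$ to $P_{i+1,j}$. The columns are treated in the same way. Both sums equal $\sum_{i,j}P_{ij}$.
\end{proof}

In this section $C$ denotes constants that depend only on $n$ and $m$. We choose $\delta$ small in terms of these constants and apply Proposition~\ref{p:sparse}. Let $\Delta$ be the largest diameter in $\D$. We then choose $R$ large, in particular larger than all diameters of the $X_k$, and finally $h>0$ small.

A \emph{slot} is a closed disc $B(z,7nh)$, $z\in\Lambda$, contained in some $D\in\D$, whose $n$ images under the powers of $\rho_D$ are disjoint. A family of slots is \emph{separated} if all these images, for all slots of the family, are disjoint.

Let $\Sigma=[R,2R]\times[0,R]\subset\C$. A \emph{request} consists of a base point $p$, one of the squares $\pm\Sigma$, and at most $n^2$ functions $z_a(u)=z_a(0)+\omega_au$, subject to the following conditions:
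\begin{itemize}
\item $z_a(0)\in\Lambda$ and $|z_a(0)-p|\leq CR$;
\item the $\omega_a$ lie in a finite subset of $\Lambda\setminus\{0\}$ depending only on $n$;
\item if $a\neq b$ and $\omega_a=\omega_b$, then $|z_a(0)-z_b(0)|\geq R/n$.
\end{itemize}

\begin{lem}\label{l:place}
There is a finite set $U\subset\Lambda$ with the following property. Suppose that requests are presented in some well-ordering, and that at most $C\delta R^2/h^2$ of them have their base points in any one $R$-square. Then they can be answered in turn, each by some $u\in U$ in its square, so that all the discs $B(z_a(u),7nh)$ form a separated family of slots.
\end{lem}

\begin{proof}
Consider one request. Call a point $u$ of its square bad if, for some $a$, one of the following holds.
\begin{enumerate}
\item The disc $B(z_a(u),8nh)$ lies in no $D\in\D$, or it lies in $D$ and its images under the powers of $\rho_D$ are not disjoint.
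\item The point $z_a(u)$ is within $16nh$ of the centre of an image of an earlier slot.
\item $|z_a(u)-z_b(u)|\leq\Delta+1$ for some $b\neq a$.
\end{enumerate}
All $z_a(u)$ lie within $CR$ of $p$. In case (1), $z_a(u)$ is within $Ch$ of $E$ or of the centre of some $D$. For small $h$ such points have density at most $5\delta$ in $R$-squares, so (1) excludes an area at most $C\delta R^2$. Only requests based within $CR$ of $p$ matter in (2). There are at most $C\delta R^2/h^2$ of them, and each excludes an area at most $Ch^2$. Case (3) is impossible if $\omega_a=\omega_b$, and otherwise excludes an area at most $C(\Delta+1)^2$.

For small $\delta$ and large $R$ the total is less than $R^2$, so some $u$ is not bad. Any $u'\in\Lambda$ in the square with $|\omega_a||u-u'|\leq nh$ for all $a$ is a valid answer. It suffices to take for $U$ a sufficiently dense finite subset of $\Lambda\cap(\Sigma\cup-\Sigma)$.
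\end{proof}

\begin{thm}\label{thm:tame}
The plane has a tame tiling by symmetric polygonal sets, with centres in some $\Lambda_K$, in which no tile has its centre on its own boundary.
\end{thm}

\begin{proof}
\emph{Step 1: cutting into pieces.} Let $c$ be the centre of $X_k$. Intersect $X_k$ with a sector of angle $2\pi/n$ at $c$, and cut the intersection by a square grid of mesh $h/2$ based at $c$. This writes $X_k$ as a sum of orbits $N_cP$. For each $P$ choose a reference point $p\in\Lambda$ with $P\subset B(p,2h)$, such that $p-c$ depends only on $P-c$. Call the sets $\rho_c^iP$ \emph{old pieces}. They carry the sign of $X_k$ and the reference points $\rho_c^ip$.

For small $h$, finite local complexity shows that a disc of radius $10h$ meets at most $2m+1$ sets $X_k$, and hence at most $C$ old pieces. The old pieces lie in $E$. Therefore at most $C\delta R^2/h^2$ reference points, counted with multiplicity, lie in any $R$-square.

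\emph{Step 2: splitting.} Fix an integer $\kappa\geq10$, depending only on $n$, such that the numbers
\[
\omega_{ij}=(\zeta^j-1)(\kappa+\zeta^i-1),\qquad j\neq0,
\]
are distinct. Every large $\kappa$ has this property. For each signed orbit $\pm N_cP$ of Step~1 we use Lemma~\ref{l:exchange} with $c'=p-\kappa u$ and $u\in\pm\Sigma$, the sign being that of the orbit. Then $p_{ij}=\rho_c^ip+\omega_{ij}u$. The points $p_{ij}$ with $j\neq0$ form a request, and we choose $u$ by Lemma~\ref{l:place}. We substitute
\[
N_cP=\sum_i\Col_i-\sum_{j\neq0}\Row_j .
\]
The column $\Col_i$ consists of the old piece $\rho_c^iP$ and of $n-1$ pieces in slots. Its centre is $\rho_c^ip-(\kappa+\zeta^i-1)u$. Hence the centre lies within $CR$ of the reference point of the old piece. It lies more than $5R$ to the left of that point for a positive piece, and more than $5R$ to the right for a negative one. Every old piece now has its own column, with its own sign, and all pieces of the rows lie in slots.

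\emph{Step 3: elimination.} The signed sum of the old pieces is $f\geq0$. On each atom of the Boolean algebra generated by the old pieces, choose an injection from the negative pieces containing the atom to the positive ones. For a negative piece $P^-$ and a positive piece $P^+$, let $P$ be the union of the atoms on which $P^-$ is sent to $P^+$. These sets $P$ partition each $P^-$, and they have disjoint interiors within each $P^+$. We divide the columns of Step~2 accordingly. Their signed sum becomes a sum of positive orbits and of differences $N_cP-N_{c'}P$, where $c$ and $c'$ are the centres of the columns of $P^+$ and $P^-$. Note that $|c-c'|\geq9R$.

For each non-empty $P$ apply Lemma~\ref{l:exchange}, taking for $p$ the reference point of $P^-$ and $u\in\Sigma$. The points $p_{ij}$ with $i,j\neq0$ form a request. Indeed, for $1\leq i,j\leq n-1$ the coefficient
\[
(\zeta^i-1)(\zeta^j-1)=-4\sin\frac{\pi i}n\,\sin\frac{\pi j}n\,\exp\frac{\pi\mathrm i(i+j)}n
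\]
determines $i+j$ and $|i-j|$, and we have $p_{ij}-p_{ji}=(\zeta^i-\zeta^j)(c'-c)$. Each $P^-$ gives at most $C$ requests. So Lemma~\ref{l:place} applies to these requests, presented after those of Step~2. We substitute
\[
N_cP-N_{c'}P=\sum_{i\neq0}\Col_i-\sum_{j\neq0}\Row_j .
\]
The negative row $\Row_j$ has $n-1$ pieces in new slots. Its remaining piece $\rho_{c'}^jP$ lies in the slot centred at $\rho_{c'}^jp$, which was reserved for $\rho_{c'}^jP^-$ in Step~2.

The negative terms are now these rows, and the rows of Step~2 that came from positive orbits. Each has the form $N_eZ$, where $Z\subset B(z,2h)$ and the points $z_j=\rho_e^jz$ are the centres of $n$ different slots. Negative pieces in the same slot have disjoint interiors.

\emph{Step 4: localization.} Fix $a\in\Lambda$ with $2nh\leq|a|\leq3nh$. To each negative orbit $N_eZ$ apply Lemma~\ref{l:exchange} with $(P,p,c,c',u)=(Z,z,z-a,e,0)$. Then $p_{ij}=z_j+(\zeta^i-1)a$, and
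\[
-N_eZ=\sum_{i\neq0}\Col_i-\sum_jN_{z_j-a}(\rho_e^jZ).
\]
For a slot with centre $z$, let $Z_z\subset B(z,2h)$ be the union of the negative pieces that it contained after Step~3. The negative terms now add up to $-\sum_zY_z$, where $Y_z=N_{z-a}Z_z$. Since $2|a|\sin(\pi/n)\geq8h$, the $n$ pieces of $Y_z$ are disjoint. Since $2|a|+2h\leq7nh$, they lie in the slot. So $Y_z$ is a symmetric subset of its slot, or is empty.

\emph{Step 5: cancellation.} For $D\in\D$, summing over the slots in $D$, we have
\[
D-\sum_zY_z=\Big(D-\sum_z\sum_{j}\rho_D^jY_z\Big)+\sum_z\sum_{j\neq0}\rho_D^jY_z .
\]
The slots are separated, so the bracket is a symmetric polygonal set, and it contains $c_D$ in its interior. The other terms are symmetric sets too. By~\eqref{eq:f}, the function $1$ is now a sum of non-negative integer-valued symmetric functions. They are therefore the indicator functions of the tiles of a tiling.

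Each tile other than the brackets is an orbit with two disjoint pieces. For the columns and the remaining rows this holds because two pieces lie in different slots. Such an orbit does not contain its centre. Finally, the parameters $u$ and $a$ come from a finite subset of $\Lambda$. All reference points and centres therefore remain in some $\Lambda_K$, and each of the five steps preserves tameness.
\end{proof}

\section{Connected tiles in the plane}\label{sec:plane}

We join the components of a tile by chains of small symmetric convex polygons, called \emph{beads}. A bead can be taken out of another tile if its rotations about the centre of that tile are taken out as well. Those rotations then become tiles of their own.

\begin{lem}\label{l:beads}
Let $\T$ be a tiling of the plane by symmetric polygonal sets, let $c\in\C$, and let $G$ be the union of the sets $\rho_c^j(\partial T)$, $T\in\T$. Let $Z\subset\C$ be locally finite. Let $\gamma_0$ be a polygonal path with finitely many prescribed points, including its endpoints, none of them on $G$.

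Then a path $\gamma$ arbitrarily close to $\gamma_0$ is covered by a finite chain of arbitrarily small beads $B_l$, each meeting the next, with the following properties.
\begin{enumerate}[(a)]
\item Each prescribed point is the centre of a bead, and each $\rho_c^jB_l$ lies in one tile.
\item For $T\in\T$, let $\B_T$ be the set of polygons $\rho_T^i\rho_c^jB_l$ with $\rho_c^jB_l\subset T$. Distinct members of $\B_T$ have disjoint interiors, and their boundaries avoid $Z$.
\item We may require either of the following.

\emph{Point contacts:} members of $\B_T$ meet one another and $\partial T$ in finitely many points.

\emph{Edge contacts:} they meet one another and $\partial T$ in pairwise disjoint non-degenerate segments, and those on $\partial T$ lie in the interiors of its edges.
\end{enumerate}
Suppose moreover that $\gamma_0$ is a simple arc starting at $c$ whose rotations about $c$ meet only at $c$. Then, with edge contacts, the union of all $\rho_c^jB_l$ is a topological disc.
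\end{lem}

\begin{proof}
Let $\Phi$ be the finite set of isometries $\rho_T^i\rho_c^j$, where $T$ ranges over the tiles that meet a fixed bounded neighbourhood of the rotations of $\gamma_0$. Their linear parts are powers of $\zeta$.

We first put the path in general position. Make it cross $G$ at finitely many generic points of edges of $G$. These can be chosen so that their $\Phi$-images are all distinct, and differ from the images of the prescribed points. At each crossing use a segment perpendicular to $G$, so short that the $\Phi$-images of these segments are disjoint and avoid $Z$. Join these segments and the prescribed points through generic intermediate vertices, without meeting $G$ again. The resulting path $\gamma$ has the following properties.
\begin{itemize}
\item Images $\varphi(\sigma)$ of its segments, for different pairs $(\varphi,\sigma)$, meet in at most one point.
\item No such meeting point is the image of a crossing with $G$.
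\item The images meet $Z$ only at images of prescribed points.
\end{itemize}
Call \emph{nodes} the vertices and prescribed points of $\gamma$, and all points of $\gamma$ that take part in a meeting of two images. There are finitely many nodes, and none lies on $G$.

Let $\Theta$ be a finite set of unit vectors that contains the directions of the segments of $\gamma$ and is invariant under multiplication by $-1$ and $\zeta$. For point contacts let $\Pi$ be the convex hull of $\Theta$. For edge contacts let $\Pi$ be the polygon circumscribed about the unit circle with tangency points $\Theta$. In both cases the line through $\vartheta\in\Theta$ perpendicular to $\vartheta$ supports $\Pi$. It meets $\Pi$ in the point $\vartheta$ in the first case, and in an edge in the second.

At each node $z$ put the bead $z+r\Pi$, with one small $r$ for all nodes. Since $\varphi(z+r\Pi)=\varphi(z)+r\Pi$, any two images of node beads are equal or disjoint. The images of $\gamma$ meet them only along radial segments. Remove from $\gamma$ the interiors of the node beads, and cut what is left at the crossings with $G$. We obtain finitely many segments. Their images are pairwise disjoint, except for the two halves at a crossing, which lie on opposite sides of the image of $G$.

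Divide each of these segments into very short equal parts. On a part with midpoint $x$ and length $2\epsilon$ put the bead $x+\epsilon\Pi$. If the parts are short enough, then two distinct images of beads touch only when they are consecutive along an image of $\gamma$, and a bead touches $G$ only at a crossing. Each contact takes place in one of the supporting lines described above. This gives (a)--(c).

In the last assertion we keep the arc simple and its rotations disjoint away from $c$. The polygons $\rho_c^jB_l$ then form $n$ chains attached to the bead at $c$. They are glued along segments in the pattern of a tree, so their union is a disc.
\end{proof}

\begin{thm}\label{thm:plane}
For every $n$, the plane can be tiled by translates of finitely many connected polygonal sets, each invariant under a rotation by $2\pi/n$.
\end{thm}

\begin{proof}
Start with the tiling of Theorem~\ref{thm:tame}. Choose $R_0$ so that each tile $T$ lies in the open disc $B(c_T,R_0)$. Colour the tiles with finitely many colours so that tiles of equal colour have centres more than $10R_0$ apart. We treat one colour at a time.

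For each tile $T$ of the current colour, take a path in $B(c_T,R_0)$ with a generic prescribed point in the interior of each component of $T$. Apply Lemma~\ref{l:beads} with $c=c_T$ and point contacts, and make the following changes.
\begin{itemize}
\item Add all the $\rho_c^jB_l$ to $T$.
\item From each $T'\neq T$ remove all members of $\B_{T'}$.
\item Make each removed polygon that was not added to $T$ a new tile.
\end{itemize}
The result is again a tiling by symmetric sets. The new tiles are convex. The enlarged $T$ is connected, because the chain meets every old component and each rotated chain meets $T$. If $T'$ was connected, it stays connected. Indeed, the contacts are finite, so the boundary of each removed polygon remains in $T'$, and a path in $T'$ can be diverted along these boundaries.

The operation affects only tiles inside $B(c_T,3R_0)$, so operations of one colour do not interfere. We perform it in the same way on translation-equivalent patches, which preserves finite local complexity. After the last colour, all tiles are connected and there are finitely many of them up to translation.
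\end{proof}

\section{Topological balls in space}\label{sec:space}

In space, chains of different colours can be placed at different heights. We use the following observation.

\begin{lem}\label{l:stack}
Let $A_0\supset A_1\supset\dots\supset A_k$ be polygonal sets that are surfaces with boundary, where $A_0$ is a disc. For $h_0<h_1<\dots<h_{k+1}$, the set $\bigcup_iA_i\times[h_i,h_{i+1}]$ is a piecewise linear ball.
\end{lem}

\begin{proof}
Near any of its points, $A_i$ is a single sector or the whole plane. Hence the link of a point of the union is a sphere, a disc, or two discs glued along a boundary arc. So the union is a compact piecewise linear manifold in $\R^3$. It deformation retracts to $A_0$, so its boundary is a sphere. By Alexander's theorem that a polyhedral sphere in $\R^3$ bounds a piecewise linear ball~\cite{Moise}, the union is a ball.
\end{proof}

\begin{thm}\label{thm:space}
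For every $n$ and every $d\geq3$, the space $\R^d$ can be tiled by translates of finitely many polyhedra, each homeomorphic to a closed ball and invariant under a rotation by $2\pi/n$.
\end{thm}

\begin{proof}
Taking products with cubes, we may assume that $d=3$.

\emph{Preparation.} In the tiling of Theorem~\ref{thm:tame} no tile has its centre on its boundary. Cut a small concentric regular $n$-gon out of each tile that contains its centre, and triangulate the rest of every tile finely and symmetrically. Doing this in the same way for equal shapes, we obtain a tame tiling $\T$ with two kinds of tiles: regular $n$-gons, and orbits of $n$ disjoint triangles. We call the latter \emph{split tiles}.

Choose $w\in\C$ so that no centre of a tile of $\T$ lies on the boundary of a tile of $\T\pm w$. Let $\T_k=\T$ for even $k$ and $\T_k=\T+w$ for odd $k$. In the interior of each split tile $T\in\T_{k+1}$ choose a generic point $p_T$, with $p_T-c_T$ depending only on the shape of $T$. Generic means that no $\rho_T^jp_T$ is a centre of a tile of $\T_{k+1}$ or lies on a boundary of $\T_k$. Let $Z_k$ be the set of all the points $c_T$ and $\rho_T^jp_T$ for split $T\in\T_{k+1}$.

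Choose $R_0$ and a colouring with $q$ colours as in the previous proof. By finite local complexity there is a small $r_0>0$ with the following property. For each split $T\in\T_{k+1}$, consider the closed discs of radius $r_0$ about the points $\rho_T^i\rho_{T'}^jp_{T'}$, for all split $T'\neq T$ in $\T_{k+1}$ with centres within $3R_0$ of $c_T$. These discs are pairwise equal or disjoint, and contain neither $c_T$ nor $p_T$. For $p_T$ we use here that $\rho_T^{-i}p_T$ is interior to $T$, while $\rho_{T'}^jp_{T'}$ is interior to $T'$.

In the quotient of $B(c_T,R_0)$ by $\rho_T$, the complement of these discs is connected. Lifting a simple arc, we get a polygonal arc $\gamma_T$ from $c_T$ to a rotation of $p_T$, and after rotating it, to $p_T$ itself. It avoids the discs, and its rotations meet only at $c_T$.

\emph{Construction.} Divide the slab $\C\times[k,k+1]$ into equal layers $0,1,\dots,2q$. We fill it with \emph{columns}. A column starts in some layer with a convex cross-section and continues to the top of the slab, with decreasing cross-sections. In layer $0$, each regular $n$-gon and each triangle of $\T_k$ starts a column. The cross-sections in every even layer will form a planar tiling by symmetric sets, where the $n$ columns of a split tile count as one tile. Its boundaries will avoid $Z_k$.

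To pass from layer $2\ell-2$ to layer $2\ell-1$, consider each split $T\in\T_{k+1}$ of colour $\ell$. Apply Lemma~\ref{l:beads} to the current planar tiling, with $c=c_T$, the arc $\gamma_T$, the set $Z_k$ and edge contacts. Let $W_T$ be the resulting symmetric disc. Call the $n$ beads centred at the points $\rho_T^jp_T$ its \emph{posts}. We take the beads so small that the posts lie in the interior of $T$ and within $r_0$ of their centres, and so that $W_T$ avoids all earlier posts. Then we proceed as follows.
\begin{itemize}
\item The members of each $\B_{T'}$ are removed from the cross-section $T'$, in layer $2\ell-1$ and above.
\item A removed polygon that is not a bead of $W_T$ starts a new column in layer $2\ell-1$.
\item The set $W_T$ occupies layer $2\ell-1$, and its posts continue unchanged to the top of the slab.
\item Every other bead of $W_T$ starts a new column in layer $2\ell$.
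\end{itemize}
Nothing is removed in layer $2\ell$. As before, operations of one colour do not interfere, and we treat translation-equivalent configurations alike.

\emph{The tiles.} Every column that does not come from a split tile is a tile. For each split $T\in\T_{k+1}$ we form one tile from its $n$ columns in slab $k+1$, together with the prism over $W_T$ and the prisms over its posts in slab $k$. These sets tile $\R^3$. Each is symmetric about a vertical axis, and finite local complexity leaves only finitely many of them up to translation.

Removing polygons with edge contacts from a surface leaves a surface. By Lemma~\ref{l:stack}, every column is therefore a ball, and so is the union of the prisms over $W_T$ and its posts. This last ball meets each of the $n$ disjoint columns of $T$ in exactly one boundary disc, namely the top of a post. Piecewise linear balls glued along a boundary disc form a ball, so the tile formed from $T$ is a ball as well.
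\end{proof}

\section*{Conclusions}

There is no crystallographic restriction on the common rotational symmetry of the tiles in a finite tile set. This holds for connected tiles in the plane and for topological balls in every dimension $d\geq3$. The tile sets obtained are very large, and we have not estimated their size. Cut points enter the planar construction because chains of beads belonging to different tiles have to cross. Whether they can be avoided, that is, whether finitely many topological discs with five-fold symmetry can tile the plane, remains open.

\end{document}
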